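\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ab}{\overline{\mathbb{A}}_{q,t}}
\newcommand{\Be}{\mathbb{B}_{q,t}^{\mathrm{ext}}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Pas}{\mathscr{P}_{as}^{+}}
\newcommand{\y}{\mathscr{Y}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Limits of Double Affine Hecke Operators\\ on Almost Symmetric Functions}
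\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all sequences of bounded degree in the positive double affine Hecke algebras of type $\mathrm{GL}$ which converge, in the sense of Ion--Wu, to operators on the space $\Pas$ of almost symmetric functions. This contains Bechtloff Weising's construction of the $\Delta$-operators and supplies a converse to it. We give a basis and a presentation for the algebra of limits. It arises from the double Dyck path algebra $\A_{q,t}$ by imposing one more relation at each vertex and adjoining inclusion maps. As applications we find the kernel of the polynomial representation of $\A_{q,t}$, and we show that the polynomial representations of $\B_{q,t}$ and $\Be$ are faithful. For $\B_{q,t}$ this answers a question of Gonz\'alez--Gorsky--Simental.
\end{abstract}

\tableofcontents

\section{Introduction}

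The Macdonald operators on the ring of symmetric functions $\Lambda$ are limits of symmetric polynomials in the Cherednik operators $Y_1,\dots,Y_n$. Schiffmann--Vasserot \cite{SV11,SV13} placed this fact in a complete picture. The positive spherical double affine Hecke algebras of type $\mathrm{GL}_n$ have a stable limit, it acts on $\Lambda$, and it is the positive elliptic Hall algebra. In particular one has a basis of the limit and knows all of its relations.

The non-spherical algebras $\sH_n^+$ do not form an inverse system. Ion--Wu \cite{IW22} introduced a $t$-adic notion of convergence under which some of their elements still have limits, acting on the ring $\Pas$ of almost symmetric functions. They later showed that $t^nY_i$ converges to their limit Cherednik operator $\y_i$, and found a basis and all relations for the algebra generated by $T_i,X_i,\y_i$ \cite{IW25}. That algebra does not contain the Macdonald operators. Bechtloff Weising \cite{BW24b} proved that for each $F\in\Lambda$ the sequence $F[t^nY_1+\dots+t^nY_n]$ converges to an operator $F[\Delta]$, and computed several commutation relations for these operators. These results concern particular families of elements. They leave open which sequences converge in general and which relations the limits satisfy.

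The second question involves the double Dyck path algebra $\A_{q,t}$ of Carlsson--Mellit \cite{CM18}, whose polynomial representation Ion--Wu realized on almost symmetric functions. Carlsson--Mellit suggested that the loops at a vertex of $\A_{q,t}$ should form a partially symmetrized version of the Schiffmann--Vasserot limit; see also \cite[\S3]{CGM20} and the introduction of \cite{IW22}. For the related algebra $\B_{q,t}$ of Carlsson--Gorsky--Mellit \cite{CGM20}, Gonz\'alez--Gorsky--Simental \cite{GGS25} identified the loops at the vertex $0$ with half of the elliptic Hall algebra and deduced that these loops act faithfully. They left open whether the polynomial representation of all of $\B_{q,t}$ is faithful.

In this paper we answer these questions. Let $\epsilon_k\in\sH_n^+$ be the symmetrizer in the last $n-k$ variables. We construct bases of the spaces $\epsilon_l\sH_n^+\epsilon_k$ indexed by diagrams which do not depend on $n$ (Theorem \ref{basis}). Our main result (Theorem \ref{main}) says that a sequence $h_n\in\sH_n^+$ of bounded degree converges \emph{if and only if}, for each $k$, the elements $h_n\epsilon_k$ eventually lie in $\epsilon_l\sH_n^+\epsilon_k$ for a fixed $l$ and their coordinates in these bases converge. The theorem of \cite{BW24b} is a case where the coordinates are constant. For polynomials $G_n$ of bounded degree the criterion says that the operators $G_n(t^nY_1,\dots,t^nY_n)$ converge exactly when the $G_n$ converge to an almost symmetric function (Corollary \ref{polys}). The bound on the degree cannot be dropped (Remark \ref{unbounded}).

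We then present the algebra of limits by generators and relations (Theorem \ref{presentation}). The suggestion of Carlsson--Mellit holds after two corrections: one must adjoin the inclusion maps between spaces of partially symmetric functions, and one must impose
\[ d_+d_+^*=T_1d_+^*d_+ .\]
This identity is easy to check on polynomials, but it does not follow from the relations of $\A_{q,t}$. We show that it generates the kernel of the polynomial representation (Corollary \ref{kernel}). Finally, we prove that the polynomial representations of $\B_{q,t}$ and of its extension $\Be$ \cite{GGS23} are faithful (Theorem \ref{faithful}). We do not treat the doubled algebra $\mathbb{DB}_{q,t}$ of \cite{GGS25}.

Our passage between Dyck path algebras and finite rank extends the construction of $\B_{q,t}$-modules in \cite{BW24a}. Specializing parameters to obtain bases is a standard device, used in this setting in \cite{SV11,IW25}. The two main steps here are a normal form for paths (Lemma \ref{spanning}) and a description of the image of $\Be$ in finite rank (Lemma \ref{image}). The latter lets us carry linear independence through the $t$-adic limit.

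\section{Definitions and Conventions}

We work over $\K=\mathbb{Q}(q,t)$ with the conventions of \cite{BW24b}, and write $[m]_t=(1-t^m)/(1-t)$.

\begin{defn}
On $\sP_n^+=\K[x_1,\dots,x_n]$ let $X_i$ be multiplication by $x_i$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\begin{gather*}
T_i=s_i+(1-t)x_i\frac{1-s_i}{x_i-x_{i+1}},\qquad \pi_nf=f(x_2,\dots,x_n,qx_1),\\
Y_i=t^{1-i}T_{i-1}\cdots T_1\pi_nT_{n-1}^{-1}\cdots T_i^{-1},\qquad \tpi_n=X_1T_1^{-1}\cdots T_{n-1}^{-1}.
\end{gather*}
The \term{positive double affine Hecke algebra} $\sH_n^+$ is generated by the $T_i,X_i,Y_i$. Inverting the $X_i$ and $Y_i$ gives the algebra $\sH_n$, which acts on Laurent polynomials. The $T_i$ generate the finite Hecke algebra $H_n$, which is semisimple, with quadratic relation $(T_i-1)(T_i+t)=0$. We write $\bx_k=X_1\cdots X_k$.
\end{defn}

The following facts are standard \cite{Che05,SV11}. An element of $\sH_n$ which kills $\sP_n^+$ is zero. The $X_i$ commute, the $Y_i$ commute, and $T_j$ commutes with $X_i$ and $Y_i$ when $i\neq j,j+1$. Symmetric polynomials in either family commute with $H_n$. For $\varpi\in\{\pi_n,\tpi_n\}$ and $i<n$ we have
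\begin{equation}\label{daha}
\begin{gathered}
T_iX_{i+1}T_i=tX_i,\qquad T_iY_iT_i=tY_{i+1},\qquad \varpi T_{i-1}=T_i\varpi\ \ (i\geq2),\qquad \varpi^2T_{n-1}=T_1\varpi^2,\\
\pi_nX_i=X_{i+1}\pi_n,\qquad \tpi_nY_i=Y_{i+1}\tpi_n,\qquad Y_1\tpi_n=q\tpi_nY_n=qt^{1-n}X_1\pi_n.
\end{gathered}
\end{equation}
The elements $X^\alpha Y^\beta T_\sigma$ with $\alpha,\beta\in\mathbb{N}^n$ and $\sigma\in\fS_n$ form the PBW basis of $\sH_n^+$. Giving this element the \term{bidegree} $(|\alpha|,|\beta|)$ makes $\sH_n^+$ a bigraded algebra. Its \term{degree} is $|\alpha|+|\beta|$.

Let $R$ be the localization of $\mathbb{Q}(q)[t]$ at $t-1$. The $R$-span of the PBW basis is a subalgebra $\sH_{n,R}^+$. Its \term{reduction} modulo $t-1$ is
\[\sD_n=\mathbb{Q}(q)[X_1,\dots,X_n,Y_1,\dots,Y_n]\rtimes\fS_n,\]
where $Y_iX_i=qX_iY_i$ and all other pairs of variables commute. The elements $T_i,\pi_n,\tpi_n$ reduce to $s_i,Y_1\omega_n,X_1\omega_n$, where $\omega_n=s_1\cdots s_{n-1}$ is the cycle $i\mapsto i+1$. Elements with linearly independent reductions are linearly independent.

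\begin{defn}
For $0\leq k\leq n$ the \term{partial symmetrizer} $\epsilon_k=\epsilon_k^{(n)}$ is the idempotent proportional to $\sum_\sigma t^{-\ell(\sigma)}T_\sigma$, where $\sigma$ runs over the permutations of $\{k+1,\dots,n\}$. Its reduction is denoted $\bar\epsilon_k$.
\end{defn}

We have $T_i\epsilon_k=\epsilon_kT_i=\epsilon_k$ for $i>k$, and $\epsilon_k$ projects onto the polynomials symmetric in $x_{k+1},\dots,x_n$. It commutes with multiplication by such polynomials. Decomposing into cosets gives
\begin{equation}\label{coset}
[n-k+1]_t\,\epsilon_{k-1}=\sum_{j=k}^nt^{n-j}T_{j-1}\cdots T_k\epsilon_k=\sum_{j=k}^nt^{j-k}T_{j-1}^{-1}\cdots T_k^{-1}\epsilon_k .
\end{equation}
For a partition $\lambda$ with $r\leq n-k$ parts, the Hall--Littlewood polynomial is given by \cite[III.2]{Mac95}
\begin{equation}\label{HL}
Q_\lambda(x_{k+1},\dots,x_n;t)=(1-t^{n-k})\cdots(1-t^{n-k-r+1})\,\epsilon_k\big(x_{k+1}^{\lambda_1}\cdots x_{k+r}^{\lambda_r}\big).
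\end{equation}

\subsection{Ion--Wu Limits}

\begin{defn}
Let $\sP(k)^+=\K[x_1,\dots,x_k]\otimes\Lambda[x_{k+1}+x_{k+2}+\cdots]$. The ring of \term{almost symmetric functions} is $\Pas=\bigcup_k\sP(k)^+$. We set $L_k=x_1\cdots x_k\sP(k)^+$ and $L_\bullet=\bigoplus_kL_k$. The map $\Xi_n:\Pas\to\sP_n^+$ sends $x_j$ to $0$ for $j>n$.
\end{defn}

For $k\leq n$ we have $\Xi_n\sP(k)^+=\epsilon_k\sP_n^+$. On any finite dimensional subspace of $\Pas$, the map $\Xi_n$ is injective for large $n$. A sequence of scalars is \term{convergent} if it converges $t$-adically to an element of $\K$. This gives a notion of convergence in any finite dimensional $\K$-vector space. For almost symmetric limits, the definition of Ion--Wu takes the following form (compare \cite[\S2]{BW24b}).

\begin{defn}\cite{IW22}
A sequence $f_n\in\sP_n^+$ \term{converges} to $f\in\Pas$ if $f_n=\Xi_ng_n$ for large $n$, where the $g_n$ lie in a finite dimensional subspace of $\Pas$ and converge to $f$. A sequence of operators $h_n$ on $\sP_n^+$ \term{converges on} $\sP(k)^+$ if $h_n\Xi_nf$ converges to an element of $\Pas$ for every $f\in\sP(k)^+$. It \term{converges} if it does so for every $k$.
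\end{defn}

Limits are unique, and the limit of a product is the product of the limits.

\subsection{Double Dyck Path Algebras}

The algebras below are quotients of path algebras with vertices $k\geq0$ and corresponding idempotents $\one_k$. The roles of $q$ and $t$ are exchanged relative to \cite{CM18,CGM20,GGS25}.

\begin{defn}\cite{CM18,CGM20}
The algebra $\A_{q,t}$ has arrows $d_-:k\to k-1$, \term{raising letters} $d_+,d_+^*:k\to k+1$, and loops $T_1,\dots,T_{k-1}$, $y_1,\dots,y_k$, $z_1,\dots,z_k$ at $k$. With $k$ the starting vertex, the relations are:
\begin{itemize}
\item[(A1)] The $T_i$ satisfy the relations of $H_k$, the $y_i$ commute, the $z_i$ commute, $T_j$ commutes with $y_i,z_i$ for $i\neq j,j+1$, and $T_iy_{i+1}T_i=ty_i$, $T_iz_iT_i=tz_{i+1}$.
\item[(A2)] $d_-^2T_{k-1}=d_-^2$, and $d_-$ commutes with $T_i$ for $i\leq k-2$ and with $y_i,z_i$ for $i\leq k-1$.
\item[(A3)] $T_1c^2=c^2$ and $cT_i=T_{i+1}c$ for each raising letter $c$.
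\item[(A4)] $d_+y_i=T_1\cdots T_iy_iT_i^{-1}\cdots T_1^{-1}d_+$, \ $d_+^*z_i=T_1^{-1}\cdots T_i^{-1}z_iT_i\cdots T_1d_+^*$, \ $d_+z_i=z_{i+1}d_+$, \ $d_+^*y_i=y_{i+1}d_+^*$.
\item[(A5)] $[d_+,d_-]=(t-1)T_1\cdots T_{k-1}y_k$ and $[d_+^*,d_-]=(t^{-1}-1)T_1^{-1}\cdots T_{k-1}^{-1}z_k$ for $k\geq1$.
\item[(A6)] $z_1d_+=-qt^{k+1}y_1d_+^*$.
\end{itemize}
We let $\Ab$ be the quotient of $\A_{q,t}$ by the further relations
\begin{itemize}
\item[(A7)] $d_+d_+^*=T_1d_+^*d_+$ for $k\geq0$.
\end{itemize}
\end{defn}

\begin{defn}\cite{CGM20,GGS23}
The algebra $\B_{q,t}$ has generators $T_i,y_i,z_i,d_+,d_-$. Its relations are those of (A1)--(A5) which do not involve $d_+^*$, together with
\begin{itemize}
\item[(B)] $z_1(td_+d_--d_-d_+)=qt[d_+,d_-]z_k$ for $k\geq1$.
\end{itemize}
The algebra $\Be$ has additional loops $\Delta_{p_m}$, $m\geq1$, at every vertex. They commute with each other and with $T_i,z_i,d_-$, and $[\Delta_{p_m},d_+]=z_1^md_+$. We write $\Delta_{p_\lambda}=\prod_i\Delta_{p_{\lambda_i}}$.
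\end{defn}

We use two facts from \cite[\S3]{CGM20}. First, (B) holds in $\A_{q,t}$. Second, the $y_i$ may be eliminated from $\B_{q,t}$ by (A5): with $\varphi=[d_+,d_-]/(t-1)$, the relations involving them are then equivalent to
\begin{equation}\label{phirel}
t\varphi d_-=d_-\varphi T_{k-1}\quad(k\geq2),\qquad T_1\varphi d_+=td_+\varphi\quad(k\geq1).
\end{equation}
In \cite{GGS25} the $z_i$ are taken to be invertible; we return to this in Section \ref{ext}. All of these algebras are bigraded, with $d_+,y_i$ in bidegree $(1,0)$, with $d_+^*,z_i$ in bidegree $(0,1)$, with $\Delta_{p_m}$ in bidegree $(0,m)$, and with $T_i,d_-$ in bidegree $(0,0)$.

\section{Bases in Finite Rank}

\subsection{Preliminaries}

We regard $\bigoplus_{k,l\leq n}\epsilon_l\sH_n^+\epsilon_k$ as an algebra of operators on $\bigoplus_{k\leq n}\epsilon_k\sP_n^+$. The action of $\B_{q,t}$ contained in the next result appears in \cite{BW24a}.

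\begin{prop}\label{phin}
There is a bigraded homomorphism $\phi_n:\Ab\to\bigoplus_{k,l\leq n}\epsilon_l\sH_n^+\epsilon_k$ which kills every path visiting a vertex greater than $n$, and under which the remaining generators starting at $k$ act on $\epsilon_k\sP_n^+$ by
\[T_i\mapsto T_i,\quad y_i\mapsto X_i,\quad z_i\mapsto t^nY_i,\quad d_+\mapsto-t^k\tpi_n,\quad d_+^*\mapsto\pi_n,\quad d_-\mapsto(1-t^{n-k+1})\epsilon_{k-1}.\]
\end{prop}

\begin{proof}
For $k<n$ we have
\begin{equation}\label{raising}
t^k\tpi_n\epsilon_k=T_1\cdots T_kX_{k+1}\epsilon_k,\qquad \pi_n\epsilon_k=t^kT_1^{-1}\cdots T_k^{-1}Y_{k+1}\epsilon_k,
\end{equation}
and both operators take values in $\epsilon_{k+1}\sP_n^+$. Relations (A1)--(A4) and (A6) follow at once from \eqref{daha} and \eqref{raising}.

For (A5) let $1\leq k\leq n$. By \eqref{coset}, on $\epsilon_k\sP_n^+$ we have
\[d_+d_-\mapsto(t-1)t^{k-1}\tpi_n\sum_{j=k}^nt^{n-j}T_{j-1}\cdots T_k,\qquad d_+^*d_-\mapsto(1-t)\pi_n\sum_{j=k}^nt^{j-k}T_{j-1}^{-1}\cdots T_k^{-1}.\]
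Using \eqref{coset} at $k+1$ and moving $\tpi_n$ or $\pi_n$ to the left, we find that $d_-d_+$ and $d_-d_+^*$ are given by the same sums without the term $j=n$. This remains true for $k=n$, when they vanish. The two terms with $j=n$ equal $(t-1)T_1\cdots T_{k-1}X_k$ and $(t^{-1}-1)T_1^{-1}\cdots T_{k-1}^{-1}t^nY_k$, as required.

Finally, (A7) holds because for $k\leq n-2$
\[T_1\pi_n\tpi_n\epsilon_k=T_1X_2T_2^{-1}\cdots T_{k+1}^{-1}\pi_n\epsilon_k=tX_1T_1^{-1}\cdots T_{k+1}^{-1}\pi_n\epsilon_k=t\tpi_n\pi_n\epsilon_k.\qedhere\]
\end{proof}

The next lemma is a reformulation of \cite[Lemma 3.6]{BW24b}. We include the short proof.

\begin{lem}\label{DF}
For $F\in\Lambda$ and $k\geq0$ there is $D_F\in\one_k\Ab\one_k$ with $\phi_n(D_F)=F[t^nY_1+\dots+t^nY_n]\epsilon_k$ for all $n\geq k$.
\end{lem}

\begin{proof}
Let $\eta=T_j\cdots T_1d_+^*$ on the vertex $j$. By \eqref{raising}, for $s\leq n-k$,
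\[\phi_n(d_-^s\eta^s\one_k)=t^{sk+\binom s2}(1-t^{n-k})\cdots(1-t^{n-k-s+1})\,\epsilon_kY_{k+1}\cdots Y_{k+s}\epsilon_k.\]
If $k<i_1<\dots<i_s$, then $Y_{i+1}=t^{-1}T_iY_iT_i$ gives $\epsilon_kY_{i_1}\cdots Y_{i_s}\epsilon_k=t^{-\sum_j(i_j-k-j)}\epsilon_kY_{k+1}\cdots Y_{k+s}\epsilon_k$. These powers of $t$ sum to $t^{-s(n-k-s)}\binom{n-k}{s}_t$. Hence
\[e_s(t^nY_{k+1},\dots,t^nY_n)\epsilon_k=\prod_{i=1}^s\frac{t^i}{1-t^i}\cdot\phi_n(d_-^s\eta^s\one_k).\]
For $s>n-k$ both sides vanish. Multiplying by $e_{r-s}(z_1,\dots,z_k)$ and summing over $s$ gives $D_{e_r}$, and the $e_r$ generate $\Lambda$.
\end{proof}

\subsection{Diagrams}

\begin{defn}
Fix $k,l\geq0$. A \term{strand} is a triple consisting of a source in $\{1,\dots,k,*\}$, a target in $\{1,\dots,l,*\}$, and a label $(a,b)\in\mathbb{N}^2$. It is \term{created} if its source is $*$, and \term{closed} if its source and target are both $*$. The closed strand with label $(0,0)$ is \term{trivial}. A \term{diagram} $\gamma$ is a finite multiset of non-trivial strands in which each of $1,\dots,k$ is a source exactly once and each of $1,\dots,l$ is a target exactly once. Its bidegree is the sum of its labels, and $|\gamma|$ is the number of its strands. We write
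\begin{itemize}
\item $\Gamma(l,k)$ for the set of all diagrams,
\item $\Gamma_\A(l,k)$ for those in which every created strand has nonzero label,
\item $\Gamma_\B(l,k)$ for those in which every created strand has $a\geq1$,
\item $\Gamma_{\mathrm{ext}}(l,k)$ for those in which every created strand that is not closed has $a\geq1$.
\end{itemize}
\end{defn}

There are finitely many diagrams of degree $d$. They have $|\gamma|\leq k+l+d$, and those in $\Gamma_\A(l,k)$ have $l\leq|\gamma|\leq k+d$.

Let $n\geq k,l$. A monomial $g=\sigma X^\alpha Y^\beta\in\sD_n$ has $n$ strands: the $j$-th has source $j$, target $\sigma(j)$ and label $(\alpha_j,\beta_j)$, where sources greater than $k$ and targets greater than $l$ are replaced by $*$. Discarding the trivial strands gives a diagram $\gamma$. Two monomials have the same diagram exactly when they differ by a permutation of $\{l+1,\dots,n\}$ on the left and a permutation of $\{k+1,\dots,n\}$ on the right. So $[\gamma]=\bar\epsilon_lg\bar\epsilon_k$ depends only on $\gamma$, and
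\begin{equation}\label{cosetbasis}
\{[\gamma]:\gamma\in\Gamma(l,k),\ |\gamma|\leq n\}\ \text{ is a basis of }\ \bar\epsilon_l\sD_n\bar\epsilon_k.
\end{equation}

\begin{defn}
Put $\delta=d_-/(1-t)$. A \term{standard word} from $k$ to $l$ is a path
\[\delta^{N-l}\,T_\sigma\,y^\alpha z^\beta\,c_1\cdots c_r\one_k,\qquad N=k+r\geq l,\]
where $\sigma\in\fS_N$, $\alpha,\beta\in\mathbb{N}^N$, and the $c_j$ are raising letters. Its diagram has $N$ strands. The $j$-th has target $\sigma(j)$ if $\sigma(j)\leq l$, and target $*$ otherwise. If $j\leq r$ it has source $*$ and its label is $(\alpha_j,\beta_j)$ plus the bidegree of $c_j$. If $j>r$ it has source $j-r$ and label $(\alpha_j,\beta_j)$.

For each $\gamma\in\Gamma_\A(l,k)$ we fix a standard word $b_\gamma$ with diagram $\gamma$. When $\gamma\in\Gamma_\B(l,k)$ we choose one which does not use $d_+^*$.
\end{defn}

\begin{example}
The set $\Gamma_\A(1,0)$ has three elements of bidegree $(1,1)$. One is a single strand with label $(1,1)$, with standard word $z_1d_+$. The other two contain a closed strand, with label $(0,1)$ or $(1,0)$, and have standard words $\delta d_+d_+^*$ and $\delta d_+^*d_+$.
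\end{example}

The remaining diagrams need one more letter $\iota:k\to k+1$. In rank $n$ it stands for the inclusion $\epsilon_k\sP_n^+\subset\epsilon_{k+1}\sP_n^+$. For a word $w$ in $\iota$ and the generators of $\Ab$, we write $w^{(n)}$ for the resulting operator.

\begin{defn}
Call a created strand with label $(0,0)$ \term{blank}. Suppose $\gamma\in\Gamma(l,k)$ has $p$ blank strands. Deleting them and renumbering the other targets in order gives $\gamma^\circ\in\Gamma_\A(l-p,k)$. Let $v\in\fS_l$ be the permutation which is increasing on $\{1,\dots,l-p\}$ and maps $\{l-p+1,\dots,l\}$ increasingly onto the targets of the blank strands. We set $b_\gamma=T_v\iota^pb_{\gamma^\circ}$.
\end{defn}

\subsection{Proof of the Basis Theorem}

\begin{lem}\label{spanning}
The $b_\gamma$ with $\gamma\in\Gamma_\A(l,k)$ span $\one_l\Ab\one_k$. The $b_\gamma$ with $\gamma\in\Gamma_\B(l,k)$ span $\one_l\B_{q,t}\one_k$.
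\end{lem}

\begin{proof}
We treat both algebras together; in $\B_{q,t}$ the only raising letter is $d_+$. Let $C$ be the $R$-subalgebra generated by $\one_k,T_i,y_i,z_i,\delta$ and the raising letters. Let $C_N$ be the $R$-subalgebra generated by $\one_N$ and the loops $T_i,y_i,z_i$ at $N$. For a raising letter $c$, relations (A2)--(A5) give
\[C_N\delta\subset\delta C_{N+1},\qquad cC_N\subset C_{N+1}c,\qquad(c\delta-\delta c)\one_N\in C_N\quad(N\geq1).\]
Moving each $\delta$ to the left and each raising letter to the right, we see that $\one_lC\one_k$ is the sum of the $R$-modules $\delta^{N-l}C_Nc_1\cdots c_{N-k}\one_k$. In a fixed bidegree $N$ is bounded, and each $C_N$ is finitely generated over $R$ in each bidegree. By Nakayama's lemma it therefore suffices to prove spanning modulo $(t-1)C$. We write $\equiv$ for this congruence.

We first claim that $T_i,y_i,z_i\in C_N$ satisfy the relations of $\sD_N$ modulo $t-1$. By (A1), only the relations between $y_i$ and $z_j$ are in question. At the vertex $N$ we have $\varphi=T_1\cdots T_{N-1}y_N\equiv y_1\omega_N$. Relations (A2) and (A4) give $z_{i+1}\varphi=\varphi z_i$ for $i<N$, while (B) may be rewritten as
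\[z_1\varphi=q\varphi z_N+(1-t^{-1})z_1\delta d_+ .\]
Thus $z_{i+1}y_1\equiv y_1z_{i+1}$ and $z_1y_1\equiv qy_1z_1$. Conjugating by permutations proves the claim. It follows that the standard words span $C/(t-1)C$.

It remains to show that two standard words with the same diagram are proportional modulo $t-1$. We have three moves:
\begin{itemize}
\item[(i)] $\delta^{N-l}T_i=\delta^{N-l}$ for $l<i<N$, by (A2).
\item[(ii)] $T_jc_1\cdots c_r\equiv c_1\cdots c_{j+1}c_j\cdots c_r$ for $j<r$, by (A3) and (A7).
\item[(iii)] In $\Ab$, if $c_j=d_+$ then $z_jc_1\cdots c_r\equiv-qy_jc_1\cdots c_{j-1}d_+^*c_{j+1}\cdots c_r$. For $j=1$ this is (A6), and the general case follows by (ii).
\end{itemize}
Move (ii) reorders the created strands, so we may assume that the $j$-th strands of the two words agree for every $j$. By (iii) we may assume that the letters $c_j$ agree, and then so do $\alpha$ and $\beta$. The two permutations now differ on the left by a permutation of $\{l+1,\dots,N\}$, which (i) removes.
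\end{proof}

\begin{thm}\label{basis}
Let $k,l\geq0$.
\begin{itemize}
\item[(a)] For $n\geq k,l$, the $b_\gamma^{(n)}$ with $\gamma\in\Gamma(l,k)$ and $|\gamma|\leq n$ form a basis of $\epsilon_l\sH_n^+\epsilon_k$.
\item[(b)] The $b_\gamma$ with $\gamma\in\Gamma_\A(l,k)$ form a basis of $\one_l\Ab\one_k$. The map $\phi_n$ is injective on the elements of degree at most $d$ in this space once $n\geq k+d$.
\item[(c)] The $b_\gamma\Delta_{p_\lambda}$ with $\gamma\in\Gamma_\B(l,k)$ and $\lambda$ a partition form a basis of $\one_l\Be\one_k$. Sending $\Delta_{p_m}$ to $(1-q^{-m})^{-1}D_{p_m}$ gives embeddings $\B_{q,t}\subset\Be\subset\Ab$.
\end{itemize}
\end{thm}

\begin{proof}
Consider a standard word with diagram $\gamma$ and $N\leq n$ strands. Under $\phi_n$ the factor $\delta^{N-l}$ becomes $[n-l]_t\cdots[n-N+1]_t\,\epsilon_l$. The factor $c_1\cdots c_r\one_k$ reduces to $\pm Z_1\cdots Z_r\omega_n^r\bar\epsilon_k$, where $Z_j=X_j$ if $c_j=d_+$ and $Z_j=Y_j$ otherwise. The permutation $\omega_n^r$ sends $i\leq k$ to $i+r$, and it sends indices greater than $k$ onto $1,\dots,r$. So the image of the word lies in $\sH_{n,R}^+$ and reduces to a nonzero multiple of $[\gamma]$.

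Now let $\gamma\in\Gamma(l,k)$ have $p$ blank strands and $|\gamma|\leq n$. Let $g$ be a monomial with diagram $\gamma^\circ$. Up to a nonzero scalar, $b_\gamma^{(n)}$ reduces to $v\bar\epsilon_{l-p}g\bar\epsilon_k$. This is the average of $\bar\epsilon_lvv'g\bar\epsilon_k$ over the permutations $v'$ of $\{l-p+1,\dots,n\}$. In each term, $p$ strands of $g$ with target $*$ receive numerical targets. If all $p$ are trivial, the term is $[\gamma]$; this happens for some $v'$ because $|\gamma|\leq n$. Every other term has fewer than $p$ blank strands. By triangularity and \eqref{cosetbasis}, these reductions form a basis of $\bar\epsilon_l\sD_n\bar\epsilon_k$. This space is the reduction of $\epsilon_l\sH_{n,R}^+\epsilon_k$, which proves (a). Part (b) follows from (a) and Lemma \ref{spanning}.

By \eqref{daha} we have $[p_m(Y_1,\dots,Y_n),\tpi_n]=(1-q^{-m})Y_1^m\tpi_n$. So the elements $(1-q^{-m})^{-1}D_{p_m}$ satisfy the relations of $\Be$ under every $\phi_n$, and hence in $\Ab$ by (b). The elements listed in (c) span, by Lemma \ref{spanning} and the relations for $\Delta_{p_m}$. To finish, we show that
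\begin{equation}\label{extind}
\text{the }\phi_n(b_\gamma\Delta_{p_\lambda})\text{ with }|\gamma|+\ell(\lambda)\leq n\text{ are linearly independent.}
\end{equation}
Such an element reduces to a nonzero multiple of $\bar\epsilon_lg\,p_\lambda(Y_1,\dots,Y_n)\bar\epsilon_k$, where $g$ has diagram $\gamma$. Expanding the power sums adds the labels $(0,\lambda_i)$ to strands of $g$ in all possible ways. If they go to distinct trivial strands, we get the union of $\gamma$ with closed strands labelled $(0,\lambda_i)$, and this occurs with positive multiplicity. Every other term has fewer than $\ell(\lambda)$ closed strands with $a=0$. So \eqref{extind} follows by triangularity.
\end{proof}

The leading diagrams in the proof of \eqref{extind} are exactly the elements of $\Gamma_{\mathrm{ext}}(l,k)$ with at most $n$ strands. This leads to an intrinsic description of the image of $\Be$.

\begin{lem}\label{image}
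An element $h\in\epsilon_l\sH_n^+\epsilon_k$ lies in $\phi_n(\one_l\Be\one_k)$ if and only if $h\bx_k\in\bx_l\sH_n^+$.
\end{lem}

\begin{proof}
Let $I_j=\bx_j\sH_n^+$. For $j<n$ we have $\tpi_n\bx_j=t^{-j}\bx_{j+1}T_1\cdots T_jT_{j+1}^{-1}\cdots T_{n-1}^{-1}$, so $\tpi_nI_j=I_{j+1}$ and $I_j=\tpi_n^j\sH_n^+$. By \eqref{daha}, every $Y_i$ then preserves $I_j$ under left multiplication. So do $X_i$, $\epsilon_j$, and $T_i$ for $i<j$, since they commute with $\bx_j$. Also $\epsilon_{j-1}I_j\subset I_{j-1}$. Thus every generator of $\Be$ from $j$ to $j'$ maps $I_j$ into $I_{j'}$. This proves one direction.

Let $V$ be the space of all $h$ of a fixed bidegree satisfying the condition. Then $V\cap\sH_{n,R}^+$ is a saturated $R$-submodule, so its reduction has dimension $\dim V$. If $h$ lies in this submodule, then $h\bx_k\in\bx_l\sH_{n,R}^+$ by the PBW theorem. Right multiplication by $\bx_k$ in $\sD_n$ takes distinct monomials to nonzero multiples of distinct monomials. Hence every monomial $g$ in the reduction of $h$ satisfies $g\bx_k\in\bx_l\sD_n$. This says that the diagram of $g$ lies in $\Gamma_{\mathrm{ext}}(l,k)$. So $\dim V$ is at most the number of such diagrams of the given bidegree with at most $n$ strands. By \eqref{extind}, the subspace of $V$ coming from $\Be$ has at least this dimension.
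\end{proof}

\section{Limit Operators on $\Pas$}

\subsection{Preliminaries}

We define operators on the spaces $\sP(k)^+$ depending on a parameter $u$. Let $T_i$ act as before, let $\iota$ be the inclusion $\sP(k)^+\subset\sP(k+1)^+$, and let $d_+=-T_1\cdots T_kX_{k+1}$. Let $d_+^*$ be the algebra map with $x_i\mapsto x_{i+1}$ for $i\leq k$ and
\[G[x_{k+1}+x_{k+2}+\cdots]\mapsto G[qx_1+x_{k+2}+x_{k+3}+\cdots].\]
For $k\geq1$, each $f\in\sP(k)^+$ is uniquely a finite sum $\sum_ag_ax_k^a$ with $g_a\in\sP(k-1)^+$. We set
\begin{equation}\label{dminus}
d_-f=(1-ut^{1-k})g_0+\sum_{a\geq1}g_a\,Q_{(a)}(x_k,x_{k+1},\dots;t).
\end{equation}
Define $y_i$ and $z_i$ by (A1) and (A5). Every word $w$ now gives an operator $w(u)$ which is polynomial in $u$. By \eqref{HL} and \eqref{raising},
\begin{equation}\label{interp}
w^{(n)}\,\Xi_n=\Xi_n\,w(t^n)
\end{equation}
whenever $w$, written without $y_i$ and $z_i$, visits only vertices at most $n$. Consequently $w^{(n)}$ converges to $w(0)$, and $\Ab$ acts on $\bigoplus_k\sP(k)^+$ by $af=a(0)f$.

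In this action $y_i$ is $X_i$, and $z_i$ is $\y_i=\lim_nt^nY_i$ \cite[Theorem A]{IW25}. The element $D_F$ acts by the operator $F[\Delta]$ of \cite[Theorem 3.10]{BW24b}, whose existence we have thus recovered. By Lemma \ref{image}, the subalgebra $\Be$ preserves $L_\bullet$. Up to rescaling the generators and adding constants to the $\Delta_{p_m}$, the module $\bigoplus_k\sP(k)^+$ is the polynomial representation of $\A_{q,t}$ \cite[Theorems B and C]{IW22}, and $L_\bullet$ is the polynomial representation of $\B_{q,t}$ and $\Be$ \cite[Corollary 3.17]{BW24b}.

Part (a) of the next result is essentially in \cite{BW24a}. Part (b) shows that, after a shift by a constant, the $\Delta$-operators are ordinary inverse limits.

\begin{prop}\label{exact}
Let $n\geq1$.
\begin{itemize}
\item[(a)] For $b\in\B_{q,t}$ and $f\in L_\bullet$ we have $\Xi_n(bf)=\phi_n(b)\Xi_nf$.
\item[(b)] For $F\in\Lambda$ and $f\in\sP(k)^+$ with $k\leq n$ we have
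\[\Xi_nF[\Delta]f=F\Big[t^nY_1+\dots+t^nY_n+\frac{t^{n+1}}{1-t}\Big]\Xi_nf.\]
\end{itemize}
\end{prop}

\begin{proof}
Note that $\Xi_nL_k=0$ for $k>n$. Thus $T_i$, $d_+$ and $d_+^*$ satisfy the identity in (a) on every $L_k$; for the raising letters with $k\geq n$, both sides are zero. The operator $d_-$ satisfies it on all of $x_k\sP(k)^+$, because there $g_0=0$ in \eqref{dminus}, and both sides vanish when $k>n$. Since $d_+^*L_k\subset x_{k+1}\sP(k+1)^+$ for $k\geq1$, the identity holds for $[d_+^*,d_-]$ on $L_k$, and hence for the $z_i$. This proves (a).

For (b) we may take $F=p_m$. We have $d_+^N1=\pm x_1\cdots x_N$. Applying monomials in the $y_i$ and then powers of $d_-$, we obtain by \eqref{HL} every $x_1^{a_1}\cdots x_k^{a_k}Q_\lambda(x_{k+1},\dots;t)$ with all $a_i\geq1$. So each $f\in L_k$ equals $b\cdot1$ for some $b\in\B_{q,t}$. Now $[D_{p_m},b]\in\B_{q,t}$, and $t^nY_i(1)=t^{n+1-i}$. By (a),
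\[\Xi_nD_{p_m}f-\phi_n(D_{p_m})\Xi_nf=\phi_n(b)\big(\Xi_nD_{p_m}1-\phi_n(D_{p_m})1\big)=\sum_{i>n}t^{mi}\,\Xi_nf.\]
This is (b) for $f\in L_k$. The space $\sP(k)^+$ is spanned by elements $T_\sigma x^\lambda G$ with $\sigma\in\fS_k$, $G\in\Lambda$, and $\lambda$ a partition with at most $k$ parts. Here $x^\lambda G\in L_{\ell(\lambda)}$, and both sides of (b) commute with $T_\sigma$.
\end{proof}

Linear independence in every finite rank need not survive a $t$-adic limit, so the following requires an argument.

\begin{prop}\label{independent}
Let $k,l\geq0$.
\begin{itemize}
\item[(a)] No nonzero element of $\one_l\Be\one_k$ kills $L_k$.
\item[(b)] The operators $b_\gamma(0):\sP(k)^+\to\sP(l)^+$, $\gamma\in\Gamma(l,k)$, are linearly independent.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tau_n$ be the automorphism of $\Be$ which fixes $\B_{q,t}$ and adds the scalar $t^{m(n+1)}/(1-t^m)$ to $D_{p_m}$. By Proposition \ref{exact},
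\begin{equation}\label{tau}
\Xi_n(bf)=\phi_n(\tau_nb)\,\Xi_nf\qquad(b\in\Be,\ f\in L_\bullet).
\end{equation}
Suppose $b\in\one_l\Be\one_k$ kills $L_k$. Since $\Xi_nL_k=\epsilon_k\bx_k\sP_n^+$, the operator $\phi_n(\tau_nb)\bx_k$ is zero. As $\bx_k$ is invertible in $\sH_n$, we get $\phi_n(\tau_nb)=0$. The elements $\tau_nb$ have bounded degree, so $\tau_nb=0$ for large $n$ by Theorem \ref{basis}. This proves (a).

For (b), note that $\bx_l$ commutes with $H_l$, and that on the vertex $j$, in every rank,
\[\bx_{j+1}\iota=-T_j^{-1}\cdots T_1^{-1}d_+\bx_j.\]
So there is a homogeneous $a_\gamma\in\one_l\Ab\one_k$, independent of $n$, with $\bx_lb_\gamma^{(n)}=\phi_n(a_\gamma)$ for $n\geq k,l$. By Lemma \ref{image}, $\phi_n(a_\gamma)$ is the image of an element of $\Be$ of the same bidegree. Taking $n$ large and using Theorem \ref{basis}(b), we conclude that $a_\gamma\in\Be$. If $\sum_\gamma\xi_\gamma b_\gamma(0)=0$, then $\sum_\gamma\xi_\gamma a_\gamma$ acts by zero, so it vanishes by (a). Hence $\sum_\gamma\xi_\gamma b_\gamma^{(n)}=0$ for all large $n$, and all $\xi_\gamma$ are zero by Theorem \ref{basis}(a).
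\end{proof}

\subsection{Proof of the Convergence Criterion}

\begin{thm}\label{main}
Let $h_n\in\sH_n^+$ be a sequence of bounded degree, and let $k\geq0$.
\begin{itemize}
\item[(a)] If $(h_n)$ converges on $\sP(k)^+$, there is an $l$ such that $h_n\epsilon_k\in\epsilon_l\sH_n^+\epsilon_k$ for all large $n$.
\item[(b)] Suppose that $h_n\epsilon_k\in\epsilon_l\sH_n^+\epsilon_k$ for all large $n$, and expand
\[h_n\epsilon_k=\sum_{\gamma\in\Gamma(l,k)}\xi_\gamma^{(n)}\,b_\gamma^{(n)}\]
in the basis of Theorem \ref{basis}. Then $(h_n)$ converges on $\sP(k)^+$ if and only if every sequence $(\xi_\gamma^{(n)})_n$ converges. In that case the limit is $\sum_\gamma\big(\lim_n\xi_\gamma^{(n)}\big)b_\gamma(0)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $d$ bound the degrees. Only the finitely many diagrams of degree at most $d$ occur below.

We begin with (b). If the coordinates converge, then $(h_n)$ converges to the stated limit by \eqref{interp}. For the converse, Proposition \ref{independent} provides a finite dimensional $W\subset\sP(k)^+$ on which the $b_\gamma(0)$ are linearly independent. Choose linear functionals $\theta_\gamma$ on $\mathrm{Hom}(W,\Pas)$ dual to these restrictions. The square matrix $M(u)$ with entries $\theta_{\gamma'}(b_\gamma(u)|_W)$ is polynomial in $u$, and $M(0)$ is the identity. So $M(t^n)$ is invertible for large $n$, and its inverse converges to the identity. Put
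\[B_n=\sum_\gamma\xi_\gamma^{(n)}b_\gamma(t^n)|_W .\]
The $B_n$ take values in a fixed finite dimensional space, and for large $n$
\[h_n\Xi_n|_W=\Xi_nB_n,\qquad\big(\xi_\gamma^{(n)}\big)_\gamma=M(t^n)^{-1}\big(\theta_{\gamma'}(B_n)\big)_{\gamma'}.\]
If $(h_n)$ converges, the first equation shows that $(B_n)$ converges, since $\Xi_n$ is eventually injective on any finite dimensional space. The second then shows that the coordinates converge. This proves (b).

The same two equations show that, for large $n$, no nonzero element of $\epsilon_l\sH_n^+\epsilon_k$ of degree at most $d$ kills $\Xi_nW$. To prove (a) we use this with $l=l_0:=k+d$ and the corresponding $W$.

Let $U$ be the space of elements of $\sH_n^+\epsilon_k$ of degree at most $d$. By Theorem \ref{basis}(a) with $l=n$, it is spanned by elements $T_v\phi_n(b_{\gamma^\circ})$ with $\gamma^\circ\in\Gamma_\A(j,k)$. Here $j\leq|\gamma^\circ|\leq l_0$, so $U=H_n\epsilon_{l_0}U$. The elements of $U$ which kill $\Xi_nW$ form a left $H_n$-submodule $U'$. By semisimplicity $U'$ is a quotient of $U$, so $U'=H_n\epsilon_{l_0}U'$. We have just seen that $\epsilon_{l_0}U'=0$ for large $n$. Thus $U'=0$ for large $n$.

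Now suppose $(h_n)$ converges on $\sP(k)^+$. Applying the definition of convergence to a basis of $W$ gives an $l$ with $h_n\Xi_nW\subset\epsilon_l\sP_n^+$ for all large $n$. Then $(1-\epsilon_l)h_n\epsilon_k\in U'=0$.
\end{proof}

\begin{example}
By \eqref{raising}, the operator $Y_{k+1}$ converges on $\sP(k)^+$ with no normalization. For $k\geq1$ the operator $Y_k$ does not, since $Y_k\epsilon_k=t^{-n}\phi_n(z_k)$. For $b\geq1$ we have
\[t^{n(b-1)}(1-t^n)\,\epsilon_0X_1^aY_1^b\epsilon_0=\phi_n(d_-y_1^az_1^{b-1}d_+^*\one_0).\]
So $t^{n(b-1)}\epsilon_0X_1^aY_1^b\epsilon_0$ converges to a nonzero operator on $\Lambda$.
\end{example}

For polynomials in the Cherednik operators we obtain the following strengthening of \cite[Theorem 3.10]{BW24b}.

\begin{cor}\label{polys}
Let $G_n\in\sP_n^+$ have bounded degree. The operators $G_n(t^nY_1,\dots,t^nY_n)$ converge if and only if the polynomials $G_n$ converge to some $G\in\Pas$. The limit is then the image of $G$ under the algebra homomorphism
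\[\Pas\to\mathrm{End}(\Pas),\qquad x_i\mapsto\y_i,\quad F[x_1+x_2+\cdots]\mapsto F[\Delta],\]
and this homomorphism is injective.
\end{cor}

\begin{proof}
The ring $\sP(l)^+$ is freely generated by $x_1,\dots,x_l$ over $\Lambda[x_1+x_2+\cdots]$. Define $\psi:\sP(l)^+\to\one_l\Ab\one_l$ by $x^\alpha F\mapsto z^\alpha D_F$. Then
\[\phi_n(\psi(g))=(\Xi_ng)(t^nY_1,\dots,t^nY_n)\,\epsilon_l .\]
By the PBW theorem, $P(Y_1,\dots,Y_n)\epsilon_j\neq0$ for every nonzero polynomial $P$ and every $j$. So $\psi$ is injective. Suppose that $G_n=\Xi_ng_n$ for large $n$, with $g_n\in\sP(l)^+$ of bounded degree. By Theorem \ref{main}(b), the operators converge on $\sP(l)^+$ exactly when $\psi(g_n)$ converges, that is, exactly when $g_n$ converges. Since $l$ may be increased, this gives the sufficiency and the formula for the limit. Injectivity follows from Proposition \ref{independent}.

For the necessity it remains to show that the $G_n$ have this form whenever the operators converge. For a polynomial $P$ in the $Y_j$, the relation $T_iY_iT_i=tY_{i+1}$ gives
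\[(T_i-1)P\epsilon_0=(tY_{i+1}-Y_i)\,\frac{P-s_iP}{Y_i-Y_{i+1}}\,\epsilon_0 .\]
By Theorem \ref{main}(a) with $k=0$, there is an $l$ such that the left side vanishes for $P=G_n(t^nY_1,\dots,t^nY_n)$, all $i>l$ and all large $n$. Hence $G_n$ is symmetric in $x_{l+1},\dots,x_n$, as required.
\end{proof}

\begin{remark}\label{unbounded}
Without a bound on the degree there is no such description. By \cite[Theorem 3.10]{BW24b}, $\Pas$ is a direct sum of nonzero spaces indexed by partitions $\nu$, on which $F[\Delta]$ acts by $F[\kappa_\nu]$, where $\kappa_\nu=\sum_{i\geq1}q^{\nu_i}t^i$. Given arbitrary scalars $\xi_\nu$, choose $F_n\in\Lambda$ with $F_n[\kappa_\nu]=\xi_\nu$ for $|\nu|\leq n$. By Proposition \ref{exact}(b), the operators $F_n[t^nY_1+\dots+t^nY_n+t^{n+1}/(1-t)]$ converge to the operator with eigenvalues $\xi_\nu$. This gives uncountably many linearly independent limits.
\end{remark}

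\subsection{Commutation Relations}

\begin{defn}
Let $\mathscr{S}(l,k)$ be the space of limits on $\sP(k)^+$ of convergent sequences $h_n\in\epsilon_l\sH_n^+\epsilon_k$ of bounded degree. The \term{partially spherical stable limit algebra} is $\mathscr{S}=\bigoplus_{k,l}\mathscr{S}(l,k)$.
\end{defn}

By Theorem \ref{main}(a), every limit of a sequence of bounded degree restricts on each $\sP(k)^+$ to an element of $\mathscr{S}$. The next theorem therefore lists all relations among these limits.

\begin{thm}\label{presentation}
The $b_\gamma(0)$ with $\gamma\in\Gamma(l,k)$ form a basis of $\mathscr{S}(l,k)$. The algebra $\mathscr{S}$ is presented by the generators and relations of $\Ab$ together with arrows $\iota:k\to k+1$ and the following relations, where $k$ is the starting vertex:
\begin{itemize}
\item $\iota T_i=T_i\iota$ and $T_{k+1}\iota^2=\iota^2$,
\item $d_+\iota=t\iota d_+$ and $d_+^*\iota=\iota d_+^*$,
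\item $d_-\iota=1$, and $d_-T_k\iota=\iota d_-$ for $k\geq1$.
\end{itemize}
In particular $\mathscr{S}(0,k)\cong\one_0\Ab\one_k$.
\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{main} and Proposition \ref{independent}. The first four relations hold in every large rank. In rank $n$ we have $d_-\iota=1-t^{n-k}$, and \eqref{coset} gives $\iota d_--d_-T_k\iota=(1-t)t^{n-k}$. So the last two hold in the limit.

It now suffices to show that the $b_\gamma$ span the algebra with this presentation. Let $U$ be the sum of the subspaces $H_l\,\iota^p\,\one_{l-p}\Ab$. It contains the idempotents and is stable under left multiplication by $T_i,\iota,d_+,d_+^*$. For $p\geq1$, the decomposition $H_l=H_{l-1}+H_{l-1}T_{l-1}H_{l-1}$ gives
\[d_-H_l\iota^p\subset H_{l-1}\iota^{p-1}+H_{l-1}\,\iota\,d_-H_{l-1}\iota^{p-1},\]
where the second summand is absent if $l=1$. By induction on $p$, the space $U$ is stable under $d_-$. These letters generate, so $U$ is the whole algebra. Finally, $T_i$ commutes with $\iota^p$ for $i<l-p$, and $T_i\iota^p=\iota^p$ for $l-p<i<l$. So $H_l$ may be replaced by the span of the $T_v$ with $v$ a minimal coset representative for $\fS_l/(\fS_{l-p}\times\fS_p)$. Lemma \ref{spanning} completes the proof.
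\end{proof}

\begin{cor}\label{kernel}
The kernel of the polynomial representation of $\A_{q,t}$ on $\bigoplus_k\sP(k)^+$ is the two-sided ideal generated by the elements $(d_+d_+^*-T_1d_+^*d_+)\one_k$. This ideal is nonzero.
\end{cor}

\begin{proof}
The algebra $\Ab$ acts faithfully by Theorem \ref{basis}(b) and Proposition \ref{independent}(b). A path from $0$ to $2$ of bidegree $(1,1)$ consists of $d_+$ and $d_+^*$, in either order, followed by letters $T_1$. None of (A2)--(A6) applies inside such a path. So this component of $\A_{q,t}$ is the four dimensional space $H_2d_+d_+^*\oplus H_2d_+^*d_+$, in which (A7) fails.
\end{proof}

\begin{remark}
The original action of Carlsson--Mellit has the same kernel. It is the pullback of the polynomial representation of $\B_{q,t}$ along the homomorphism which fixes $T_i,y_i,d_+,d_-$ and sends $d_+^*$ to $t^{-k}z_1d_+$ and $z_1$ to $-qty_1z_1$ \cite[\S3]{CGM20}. Both sides of (A7) are sent to $t^{-k}z_2d_+^2$. In large rank the image of $b_\gamma$ reduces to a nonzero multiple of $[\gamma']$, where $\gamma'$ is obtained by replacing each label $(a,b)$ by $(a+b,b)$. So $\Ab$ embeds in $\B_{q,t}$, and Proposition \ref{independent}(a) applies.
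\end{remark}

\subsection{The $\Be$ Action}\label{ext}

We finish with the question of \cite{GGS25}, where the loops $z_i$ are invertible. Write $\B_{q,t}[z^{-1}]$ and $\Be[z^{-1}]$ for the algebras obtained by adjoining their inverses. The $z_i$ are injective on $L_k$ by Proposition \ref{exact}(a). They preserve its finite dimensional graded pieces, so they are bijective, and both algebras act on $L_\bullet$.

\begin{thm}\label{faithful}
The polynomial representations of $\B_{q,t}$, $\Be$, $\B_{q,t}[z^{-1}]$ and $\Be[z^{-1}]$ are faithful.
\end{thm}

\begin{proof}
The first two cases are Theorem \ref{basis}(c) and Proposition \ref{independent}(a). Let $E$ be $\B_{q,t}$ or $\Be$. The maps $\phi_n$ and $\tau_n$ extend to $E[z^{-1}]$, with $\phi_n$ now taking values in $\bigoplus\epsilon_l\sH_n\epsilon_k$, and \eqref{tau} continues to hold. So if $b\in\one_lE[z^{-1}]\one_k$ kills $L_k$, then $\phi_n(\tau_nb)=0$ for all $n\geq k,l$, as before.

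We clear denominators using an analogue of conjugation by $\nabla$. Let $\nu$ send $d_+$ to $z_1d_+$ and fix $T_i,z_i,d_-,\Delta_{p_m}$, so that $\nu(\varphi)=z_1\varphi$. In the presentation using \eqref{phirel}, the map $\nu$ multiplies each relation involving $d_+$ on the left by $z_1$ or by $z_1z_2$. The same check applies with $z_1^{-1}$ in place of $z_1$, so $\nu$ is an automorphism of $E[z^{-1}]$. It commutes with $\tau_n$. Moreover $\phi_n\nu=\nu_n\phi_n$, where $\nu_n$ is the standard automorphism of $\sH_n$ which fixes $T_i,Y_i$ and sends $X_1$ to $t^nY_1X_1$ (see \cite{Che05,SV11}; we have composed with a rescaling of the $X_i$).

Put $\mathbf{z}_j=z_1\cdots z_j$, which commutes with the loops $T_i,z_i,\Delta_{p_m}$ at $j$. Let $w$ be a path from $k$ to $l$ in $T_i,z_i^{\pm1},d_+,d_-,\Delta_{p_m}$ with $s$ letters of the form $z_i^{-1}$. We claim that for $N\geq s$, the element $\nu^N(w)\mathbf{z}_k^N$ is $\mathbf{z}_l^{N-s}$ times an element of the image of $E$. This follows by adding one letter at a time on the left, using
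\[z_1^Nd_+\mathbf{z}_j^e=\mathbf{z}_{j+1}^e\,z_1^{N-e}d_+,\qquad d_-\mathbf{z}_j^e=\mathbf{z}_{j-1}^e\,d_-z_j^e,\qquad z_i^{-1}\mathbf{z}_j^e=\mathbf{z}_j^{e-1}\prod_{i'\neq i}z_{i'}.\]
Hence for large $N$ the element $\nu^N(b)\mathbf{z}_k^N$ is the image of some $b'\in E$. For all $n\geq k,l$,
\[\phi_n(\tau_nb')=\nu_n^N\big(\phi_n(\tau_nb)\big)\,\phi_n(\mathbf{z}_k)^N=0 .\]
The $\tau_nb'$ have bounded degree, so $b'=0$ by Theorem \ref{basis}. Since $\nu$ and $\mathbf{z}_k$ are invertible, $b=0$.
\end{proof}

\end{document}
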